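\documentclass[a4paper]{article}
\usepackage{natbib}
\usepackage[titletoc,toc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}{d_{\mathrm{VC}}}
\DeclareMathOperator{\sign}{sign}

\title{\textbf{Few Best Responses Suffice for Near-Optimal Regret}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious play and its sampled variant use the strategy set only through best responses. We ask how many best responses a player needs to obtain regret close to $\sqrt T$ in $T$ rounds, when her strategies are rules that map arbitrary signals to actions. Such regret is possible exactly when the class of rules has finite Littlestone dimension $d$, but the best known procedure makes up to $T^{d+1}$ oracle calls. We remove the dimension from the exponent. For every fixed $d$, and up to logarithmic factors, $T$ calls suffice against adaptive opponents and $\sqrt T$ calls suffice against oblivious ones. Neither exponent can be replaced by a smaller constant valid for all $d$. Against oblivious opponents we determine the whole trade-off: the best regret with $Q$ calls is $\tilde\Theta(\sqrt T+T/Q)$. The proof is an isolation argument. A random penalty concentrates exponential weights on a few rules, which the oracle can then find.
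\end{abstract}

\section{Introduction}

A procedure for playing a repeated game is Hannan consistent if, whatever the other players do, its average payoff is asymptotically at least that of the best fixed strategy \citep{Hannan}. \citet{LT} proved this property for sampled fictitious play, which best responds to a random half of the history. They noted that such a procedure is attractive when the strategies are too numerous to list, since it only needs a routine for computing best responses. Their regret bound grows quadratically with the number of strategies, and they asked whether another sampling scheme attains the optimal rate.

The broader question is how well a player can do if best responses are her only access to her strategies. Some structure is necessary, because $n$ arbitrary strategies can require about $\sqrt n$ time \citep{HK}. A standard source of structure is that strategies are rules mapping an observed signal to an action. With two actions and unlimited computation, the optimal regret is $\Theta(\sqrt{dT})$, where $d$ is the Littlestone dimension of the class of rules \citep{Littlestone,BPS,Alon}. Procedures that use few best responses are known under further assumptions, for instance when the signals are known in advance \citep{SKS}, independent \citep{BH} or smoothed \citep{VBRS}.

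Less is known for arbitrary signals and classes. If some rule is always right, best responses suffice to make only $2^{O(d)}$ mistakes \citep{Assos,KS}. Without a perfect rule, \citet{Assos} obtained regret $2^{O(d)}\sqrt{T\log T}$ from $T^{2^{O(d)}}$ oracle calls. \citet{AHR26} reduced the number of calls to $O(T^{\vc+1})$, where the VC dimension $\vc$ can be as large as $d$. They also showed that an adaptive opponent can force regret $\Omega(T/Q)$ on a player who makes $Q=o(\sqrt T)$ calls, and they left the gap between these bounds open. To our knowledge, no procedure was known to have regret near $\sqrt T$ with $T^{C}$ calls for a constant $C$ independent of the class.

We give such a procedure and find the optimal exponent. It is $1$ against adaptive opponents and $1/2$ against oblivious ones.

\section{Preliminaries}\label{sec:prelim}

The player has actions $[N]=\{1,\dots,N\}$, with $N\ge2$. In round $t$ she sees a signal $x_t$ from an arbitrary set $X$ and picks an action $a_t$. She then observes a payoff function $g_t:[N]\to[-1,1]$ and receives $g_t(a_t)$. In a strategic game, $g_t(a)$ is the payoff of $a$ against the moves of the other players. A \emph{rule} is a map $h:X\to[N]$. The regret against a nonempty class $\cH$ of rules is
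\[
\cR_t=\max_{h\in\cH}\sum_{s=1}^t g_s(h(x_s))-\sum_{s=1}^t g_s(a_s),
\]
and a procedure is \emph{Hannan consistent} if $\limsup_t\cR_t/t\le0$ almost surely. The class of constant rules gives the classical notion. The opponent is \emph{oblivious} if the sequence $(x_t,g_t)$ is fixed in advance. It is \emph{adaptive} if $(x_t,g_t)$ may depend on everything that happened before round $t$, including the oracle calls defined next and their answers.

A \emph{linear objective} is a function $G(h)=\gamma_0+\sum_i\gamma_i(h(z_i))$, where the $z_i$ are finitely many signals observed so far, $\gamma_0\in\mathbb R$ and $\gamma_i:[N]\to\mathbb R$. Given $G$, the \emph{best-response oracle} returns a maximizer in $\cH$, breaking ties in an arbitrary but fixed way. The player can access $\cH$ only by calling the oracle and by evaluating returned rules on observed signals. By adding large bonuses, one call can maximize $G$ subject to constraints $h(z_i)=a_i$, or detect that no rule meets them. For $N=2$ and integer $\gamma_i$, a call is empirical risk minimization on a sample with repetitions.

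The \emph{dimension} of a class is defined recursively. Every nonempty class has dimension at least $0$. A class has dimension at least $j+1$ if, for some pair $(x,a)$, its two parts $\{h:h(x)=a\}$ and $\{h:h(x)\ne a\}$ both have dimension at least $j$. For $N=2$ this is the Littlestone dimension. Throughout, $d\ge1$ is a known upper bound on $\dim\cH$, and $T\ge2$.

We need a \emph{learner} for the case of a perfect rule. Its state is a list $\sigma$ of pairs $(x,a)$, and it predicts with a function $f_\sigma:X\to[N]$. When a prediction is wrong, it appends the signal and the correct action to $\sigma$. Let $\cH_\sigma$ be the set of rules in $\cH$ that agree with all pairs of $\sigma$. We call $\sigma$ a \emph{mistake list} if $\cH_\sigma\neq\emptyset$ and each pair of $\sigma$ contradicts the prediction made from the pairs before it.

\begin{lemma}[after \citealp{KS}]\label{lem:learner}
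Let $M=18\cdot256^d$. There is a deterministic learner all of whose mistake lists have length less than $M$. For a mistake list $\sigma$, the functions $f_{\sigma'}$ for all prefixes $\sigma'$ of $\sigma$ can be computed with at most $M$ oracle calls.
\end{lemma}

Appendix~\ref{app:proofs} gives a proof for general $N$. The \emph{pattern} of $h\in\cH$ on signals $z_1,\dots,z_n$ is the sequence $(h(z_1),\dots,h(z_n))$. Put
\[
\Gamma=(NT+1)^M,\qquad \kappa=\log\Gamma\ \ge M.
\]
At most $\Gamma$ mistake lists can be formed from $n\le T$ given signals. There are also at most $\Gamma$ patterns on them, since a pattern is determined by the positions and actions at which the learner errs while reading it.

\section{Result and Discussion}

\begin{theorem}\label{thm:main}
There is a constant $C_d=2^{O(d)}$ such that the following statements hold with $\Lambda=(\log_2NT)^{C_d}$.
\begin{enumerate}
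\item[(a)] There is a procedure that, against any adaptive opponent, makes at most $\Lambda$ oracle calls per round in expectation and satisfies, for every $\delta>0$, with probability at least $1-\delta$,
\[
\max_{t\le T}\cR_t\le\Lambda\sqrt T+\sqrt{2T\log(1/\delta)} .
\]
Restarted with $T=2,4,8,\dots$, it is Hannan consistent.
\item[(b)] For every $Q\ge1$ there is a procedure that, against any oblivious opponent, makes at most $Q$ oracle calls in total in expectation and satisfies
\[
\E[\cR_T]\le\Lambda\big(\sqrt T+T/Q\big).
\]
\end{enumerate}
\end{theorem}

We comment on several aspects of the theorem before proving it.

\paragraph{Optimality}
Regret $\Omega(\sqrt T)$ is unavoidable with any number of calls \citep{BPS}. Theorem~\ref{thm:oblivious} shows that an oblivious opponent can also force regret $\Omega(T/Q)$, even when $d=1$. Part (b) is therefore tight up to logarithmic factors for every budget. Adaptive opponents are strictly harder. By Theorem~\ref{thm:adaptive}, for even $d$ and $6/d<\varepsilon\le1/2$, a budget of $T^{1-\varepsilon}$ calls forces regret $\Omega(T^{1/2+\varepsilon/2-3/d})$. Thus regret $T^{1/2+o(1)}$ requires $T^{1-O(1/d)}$ calls, and the exponent in part (a) cannot be lowered uniformly in $d$. This lower bound uses the opponent's knowledge of past oracle answers, which is part of the model of \citet{AHR26}.

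\paragraph{Dependence on the dimension}
Some exponential dependence is necessary, since every oracle-based procedure has worst-case regret $\Omega(\sqrt{2^dT})$ \citep{AHR25}. Our factor $\Lambda$ is doubly exponential in $d$, however. Appendix~\ref{app:single} gives a second procedure, with regret $2^{O(d^2)}\sqrt{T\log NT}$ and $2^{O(d)}(NT)^2$ calls per round.

\paragraph{Computational tractability}
Our procedures need only $\mathrm{poly}(N,T,M)$ arithmetic operations and rule evaluations per call and per round. They rely on the oracle's ability to optimize. The procedure of \citet{AHR26} needs only a test of consistency, and we make no claim for that weaker oracle.

\paragraph{Sampled fictitious play}
Under any sampling scheme, sampled fictitious play commits to a rule returned by the oracle before it sees the current signal. Theorem~\ref{thm:proper} shows that, for some class and some tie-breaking by the oracle, every procedure of this form has regret at least $T^{1-1/d}/d$. So in our setting no sampling scheme attains the optimal rate.

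\paragraph{Follow the perturbed leader}
Like the procedures of \citet{Hannan} and \citet{KV}, ours add random terms to cumulative payoffs. Here their purpose is computational. Low regret comes from exponential weights over the experts of \citet{BPS}, restricted to realizable patterns as in \citet{AHR26}. The random terms leave only a few experts with noticeable weight. To count these we adapt the threshold argument behind the isolation lemma \citep{MVV}. We also borrow nested random subsamples from \citet{VV}, and the use of a learner through counterexamples from \citet{Angluin} and \citet{Littlestone}.

\section{Proof of the Main Result}

Step 1 reduces part (a) to the construction of a suitable random penalty, which we call a toll. Step 2 constructs it and is the core of the proof. Step 3 derives part (b) by sampling the rounds.

\subsection{Step 1: From Regret to Tolls}

Fix $w>0$. A \emph{toll scheme} with window $w$, range $B$ and cost $A$ draws a random seed. The seed assigns a toll $\tau(u)\in[0,B]$ to every pattern $u$ on every sequence of at most $T$ signals. We write $\tau(h)$ for the toll of the pattern of $h$, and we require two properties.
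\begin{enumerate}
\item[(T1)] Appending a signal to the sequence never lowers $\tau(h)$.
\item[(T2)] Given a signal sequence and a linear objective $G$, both independent of the seed, an algorithm outputs a list of patterns with their tolls. Its expected number of calls and the expected length of the list are at most $A$. With probability at least $1-1/T$, the list contains the pattern of every $h\in\cH$ with
\[
G(h)-\tau(h)\ge\max_{\cH}(G-\tau)-w .
\]
\end{enumerate}

We describe exponential weights relative to a set $S\subseteq[T]$ of rounds. This step uses $S=[T]$, and Step 3 uses a random sample. Let $\cU_t$ be the set of patterns on $(x_s)_{s\in S,\,s\le t}$. Feed a pattern $u\in\cU_t$ to the learner in chronological order, and let $\mathrm{err}(u)<M$ be the number of mistakes. The action $u[s]$ of $u$ in round $s\le t$ is its own entry if $s\in S$. Otherwise it is the learner's prediction at $x_s$, after reading the entries from earlier rounds. Set
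\[
\eta=\sqrt{T/\kappa},\qquad w_0=3\sqrt{T\kappa},\qquad
\pi(u)=\tau(u)+\frac{\eta\kappa}{M}\,\mathrm{err}(u),
\]
and let $G_t(u)=\sum_{s\le t}g_s(u[s])$. Define a distribution $p_t$ on $\cU_t$ and a potential $\Phi_t$ by
\[
p_t(u)\propto\exp\Big(\frac{G_{t-1}(u)-\pi(u)}{\eta}\Big),\qquad
\Phi_t=\eta\log\sum_{u\in\cU_t}\exp\Big(\frac{G_t(u)-\pi(u)}{\eta}\Big).
\]
Call $u\in\cU_t$ \emph{leading} if $G_{t-1}(u)-\tau(u)\ge\max_{\cU_t}(G_{t-1}-\tau)-w_0$.

\begin{lemma}\label{lem:potential}
For every seed, $\Phi_0\le0$ and $\Phi_t\ge\max_{\cU_t}G_t-B-\eta\kappa$, and
\[
\Phi_t-\Phi_{t-1}\le\sum_{u}p_t(u)\,g_t(u[t])+\frac1{2\eta}+\frac\eta T .
\]
The patterns that are not leading have total $p_t$-probability at most $1/T$.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. Note that $\eta\kappa+T/(2\eta)+\eta\le w_0$.

\begin{theorem}\label{thm:reduction}
A toll scheme with window $w\ge w_0$ yields a procedure that, against any adaptive opponent, makes at most $(M+1)A$ calls per round in expectation and satisfies, with probability at least $1-\delta$,
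\[
\max_{t\le T}\cR_t\le B+w_0+4+\sqrt{2T\log(1/\delta)} .
\]
\end{theorem}

\begin{proof}
Take $S=[T]$, so that $G_{t-1}$ is a linear objective. In round $t$, draw a fresh seed and apply (T2) to $x_1,\dots,x_t$ and $G_{t-1}$. Compute $\mathrm{err}(u)$ for each listed pattern, with at most $M$ calls each. Draw $u$ from $p_t$ conditioned on the list and play $u[t]$. If the list is empty, play any action.

With probability at least $1-1/T$ the list contains all leading patterns, and then conditioning moves $p_t$ by at most $1/T$ in total variation. Let $\bar g_t$ be the expected payoff in round $t$ given the past and $(x_t,g_t)$. Let $\bar\Phi_t$ be the average of $\Phi_t$ over an independent seed, which is a function of the signals and payoffs up to round $t$. The seed of round $t$ is independent of these, so Lemma~\ref{lem:potential} gives
\[
\bar\Phi_t-\bar\Phi_{t-1}\le\bar g_t+\frac4T+\frac1{2\eta}+\frac\eta T .
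\]
Summing, $\max_{\cU_t}G_t-\sum_{s\le t}\bar g_s\le B+w_0+4$ for all $t\le T$. The maximal Hoeffding--Azuma inequality, applied to $\bar g_s-g_s(a_s)$, finishes the proof.
\end{proof}

\subsection{Step 2: Constructing Tolls by Isolation}

Let $m=\lceil8\log_2\Gamma\rceil$.

\begin{theorem}\label{thm:tolls}
For every $w>0$ there is a toll scheme with window $w$, range $(32m^6)^Mw$ and cost $m^{O(M)}$.
\end{theorem}

The toll of $h$ is the cheapest way to teach the pattern of $h$ to the learner by counterexamples, which need not come in chronological order. At each stage we charge a random amount for every disagreement in a random subsample. The subsample should be sparse enough to keep the charge small, but dense enough to contain a counterexample. Charges shrink quickly from one stage to the next, so the oracle can ignore the later stages at a small error.

\paragraph{The tolls}
Put $B_k=(32m^6)^{M-k}w$ and $\beta_k=16m^3B_{k+1}$, so that $B_k=2m^3\beta_k$. For each $k\in\{0,\dots,M-1\}$ the seed contains the following independent objects. The first is a chain
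\[
[T]\times[N]=Z^k_0\supseteq Z^k_1\supseteq\dots\supseteq Z^k_m=\emptyset,
\]
in which, for $0<j<m$, each element of $Z^k_{j-1}$ is kept in $Z^k_j$ independently with probability $1/2$. The second is a family of independent weights $Y^k_e\in[m]$, indexed by $e\in[T]\times[N]$, with $P(Y^k_e\le y)=2^{y-m}$ for $y\in[m]$.

Fix signals $z_1,\dots,z_n$ with $n\le T$. For a mistake list $\sigma$ of length $k$, a rule $h\in\cH_\sigma$ and a \emph{scale} $j\in\{0,\dots,m\}$, let
\begin{align*}
D_\sigma(h,j)&=\{(s,h(z_s)):s\le n,\ h(z_s)\ne f_\sigma(z_s)\}\cap Z^k_j,\\
c_\sigma(h,j)&=\beta_k\Big(2m^2j+\sum_{e\in D_\sigma(h,j)}Y^k_e\Big).
\end{align*}
For fixed $j$, the charge $c_\sigma(\cdot,j)$ is a linear objective. For $e=(s,a)$, let $\sigma e$ be $\sigma$ followed by $(z_s,a)$. Define
\begin{equation}\label{eq:toll}
\tau_\sigma(h)=\min_{0\le j\le m}\Big\{c_\sigma(h,j)+\min_{e\in D_\sigma(h,j)}\tau_{\sigma e}(h)\Big\},
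\end{equation}
where a minimum over the empty set is $0$. Each $\sigma e$ that occurs is a mistake list with $h\in\cH_{\sigma e}$, so the recursion stops by Lemma~\ref{lem:learner}. The toll $\tau$ is $\tau_\sigma$ for the empty list. It depends on $h$ only through its pattern.

\begin{lemma}\label{lem:monotone}
We have $0\le\tau_\sigma(h)\le B_k$, and appending a signal never lowers $\tau_\sigma(h)$.
\end{lemma}

\begin{proof}
The scale $j=m$ gives the upper bound. For monotonicity, use downward induction on $k$ and fix $j$. If the new signal leaves $D_\sigma(h,j)$ unchanged, then $c_\sigma(h,j)$ is unchanged and the inner minimum does not fall. Otherwise $c_\sigma(h,j)$ rises by at least $\beta_k$, while the inner minimum falls by at most $B_{k+1}\le\beta_k$.
\end{proof}

Call the seed \emph{good} if, for every mistake list $\sigma$ formed from $z_1,\dots,z_n$ and every $h\in\cH_\sigma$ with $D_\sigma(h,0)\ne\emptyset$, each minimizing scale $j$ in \eqref{eq:toll} has $D_\sigma(h,j)\ne\emptyset$.

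\begin{lemma}\label{lem:good}
The seed is good with probability at least $1-1/T$.
\end{lemma}

\begin{proof}
Consider the implication
\begin{equation}\label{eq:net}
D_\sigma(h,j)=\emptyset\quad\Longrightarrow\quad|D_\sigma(h,j-1)|\le m .
\end{equation}
For a given list, pattern and scale $0<j<m$, it fails with probability at most $2^{-m}$. For $j=m$ it holds whenever $Z^k_{m-1}$ is empty. Since $2^m\ge\Gamma^8$, the probability that it fails somewhere is at most $m\Gamma^22^{-m}+MNT2^{1-m}\le1/T$.

Suppose \eqref{eq:net} always holds, and let $j\ge1$ satisfy $D_\sigma(h,j)=\emptyset$. Then scale $j$ has value $2m^2j\beta_k$ in \eqref{eq:toll}. Scale $j-1$ has value at most $(2m^2(j-1)+m^2)\beta_k+B_{k+1}$, which is smaller.
\end{proof}

\paragraph{The search}
We define a routine $\textsc{Search}(\sigma,G)$ for a mistake list $\sigma$ of length $k$ and a linear objective $G$. For $h\in\cH_\sigma$, let
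\[
F(h,j)=G(h)-c_\sigma(h,j),\qquad F^*=\max_{h,j}F(h,j).
\]
We say that the pair $(h,j)$ \emph{uses} the elements of $D_\sigma(h,j)$.
\begin{enumerate}
\item Output $(f_\sigma(z_1),\dots,f_\sigma(z_n))$ if it is a pattern. Set $U=\emptyset$.
\item With one call per scale, find a pair $(h,j)$ that maximizes
\begin{equation}\label{eq:discount}
F(h,j)+4B_{k+1}\,|D_\sigma(h,j)\setminus U| .
\end{equation}
If it uses elements outside $U$, add them to $U$ and repeat this item.
\item For every $e\in U$ and $j<m$, run $\textsc{Search}(\sigma e,\,G-c_\sigma(\cdot,j))$.
\end{enumerate}

\begin{lemma}\label{lem:U}
The final set $U$ contains every element used by a pair with $F\ge F^*-2B_{k+1}$. Every element of $U$ is used by a pair with $F\ge F^*-\beta_k$.
\end{lemma}

\begin{proof}
When item 2 stops, the maximum of \eqref{eq:discount} is at most $F^*$. A pair with $F\ge F^*-2B_{k+1}$ that used an element outside $U$ would exceed it. This proves the first claim.

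Let $V=\max_{\cH_\sigma}G$. The scale $j=m$ shows that $F^*\ge V-2m^3\beta_k$. A pair that uses $i$ elements has $F\le V-i\beta_k$. If it maximizes \eqref{eq:discount} at some iteration, then
\[
V-2m^3\beta_k\le F^*\le F+4B_{k+1}i\le V-i\beta_k/2 .
\]
Hence $i\le4m^3$, and $F\ge F^*-16m^3B_{k+1}=F^*-\beta_k$.
\end{proof}

\begin{lemma}\label{lem:correct}
If the seed is good, $\textsc{Search}(\sigma,G)$ outputs the pattern of every $h\in\cH_\sigma$ with $G(h)-\tau_\sigma(h)\ge\max_{\cH_\sigma}(G-\tau_\sigma)-w$.
\end{lemma}

\begin{proof}
Use downward induction on $k$. If $D_\sigma(h,0)=\emptyset$, item 1 outputs the pattern. Otherwise, since the seed is good, \eqref{eq:toll} is attained at some $j<m$ and some $e\in D_\sigma(h,j)$. The inner minimum in \eqref{eq:toll} always lies in $[0,B_{k+1}]$, so
\[
F(h,j)\ge G(h)-\tau_\sigma(h)\ge F^*-B_{k+1}-w\ge F^*-2B_{k+1}.
\]
By Lemma~\ref{lem:U}, $e\in U$. Put $G'=G-c_\sigma(\cdot,j)$. Every $h'\in\cH_{\sigma e}$ has $e\in D_\sigma(h',j)$, and therefore
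\[
G'(h')-\tau_{\sigma e}(h')\le G(h')-\tau_\sigma(h'),
\]
with equality for $h'=h$. So $h$ satisfies the hypothesis of the lemma for $(\sigma e,G')$, and that recursive search outputs its pattern.
\end{proof}

It remains to show that $U$ is small. We use an elementary inequality, proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:ties}
Let $b>1$, and let $Y\in[J]$ satisfy $P(Y\le y)=b^{y-J}$ for $y\in[J]$. Then $P(Y\le x+1)\le b^2P(Y<x)+b^{2-J}$ for all $x\in[-\infty,\infty]$.
\end{lemma}

\begin{lemma}\label{lem:small}
If $\sigma$ and $G$ are independent of the weights $Y^k$, then $\E|U|\le9m^3$.
\end{lemma}

\begin{proof}
Fix an element $e$, and condition on everything except $Y^k_e$. Write $\alpha-\beta_kY^k_e$ for the largest value of $F$ among pairs that use $e$, and $\alpha'$ for the largest among the other pairs. Neither $\alpha$ nor $\alpha'$ depends on $Y^k_e$, and $\alpha'$ is finite because of the scale $j=m$. Let $x=(\alpha-\alpha')/\beta_k$.

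By Lemma~\ref{lem:U}, $e\in U$ implies $Y^k_e\le x+1$. On the other hand, if $Y^k_e<x$, then every maximizer of $F$ uses $e$. Lemma~\ref{lem:ties} gives
\[
P(e\in U)\le4P(\text{every maximizer of $F$ uses }e)+2^{2-m}.
\]
A maximizer that uses $i$ elements has $V-2m^3\beta_k\le F^*\le V-i\beta_k$, so $i\le2m^3$. Summing over $e$ yields $\E|U|\le8m^3+NT2^{2-m}\le9m^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tolls}]
Lemma~\ref{lem:monotone} gives the range and (T1). For (T2), run \textsc{Search} on the empty list. Lemmas~\ref{lem:good} and~\ref{lem:correct} show that its output has the required property.

The searches at depth $k$, together with their arguments, are determined by the parts of the seed with index less than $k$. Lemma~\ref{lem:small} therefore applies to each of them, and their expected number is at most $(9m^4)^k$. Each makes at most $M+1+(m+1)(|U|+1)$ calls of its own and outputs at most one pattern.

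Finally, we compute the toll of each output pattern from \eqref{eq:toll}. Only scales with $|D_\sigma(h,j)|\le2m^3$ can attain the minimum, so this recursion branches at most $2m^4$ ways and has depth less than $M$. The total expected cost is $m^{O(M)}$.
\end{proof}

\subsection{Step 3: From Adaptive Opponents to a Budget of Calls}

Since $\log_2NT\ge2$, any quantity $m^{O(M)}$ is at most $(\log_2NT)^{2^{O(d)}}$. Theorems~\ref{thm:reduction} and~\ref{thm:tolls}, with $w=w_0$, thus give the bounds in Theorem~\ref{thm:main}(a). Now run the procedure in consecutive epochs of lengths $T=2,4,8,\dots$, and take $\delta=1/T$ in each. By the Borel--Cantelli lemma, the bound almost surely holds in all but finitely many epochs. Regret is subadditive over epochs, so the procedure is Hannan consistent.

For part (b), fix an oblivious opponent and an integer $1\le r\le T$. Include each round in $S$ independently with probability $1/r$, and let $\Delta=\lceil6r\kappa\rceil$.

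\begin{lemma}\label{lem:sample}
With probability at least $1-1/T$, every $h\in\cH$ and its pattern $u\in\cU_T$ satisfy $u[s]\ne h(x_s)$ for at most $\Delta$ rounds $s$.
\end{lemma}

\begin{proof}
Fix $h$. Call round $s$ wrong if the learner, trained on the sampled rounds before $s$, fails to predict $h(x_s)$. Whether $s$ is wrong is decided before the coin for $s$ is tossed, and fewer than $M$ wrong rounds are sampled. So the probability of $\Delta$ or more wrong rounds is at most the probability that a $\mathrm{Bin}(\Delta,1/r)$ variable is below $M$. By Markov's inequality this is at most
\[
\exp(M)\Big(1-\frac1{2r}\Big)^{\Delta}\le\exp(-2\kappa)=\Gamma^{-2}.
\]
Take a union bound over the at most $\Gamma$ patterns on $x_1,\dots,x_T$.
\end{proof}

Use the scheme of Theorem~\ref{thm:tolls} with window $w=w_0+4\Delta+2r$, and draw one seed for the whole game. Refresh the list in the rounds of $S$ and in rounds $1,r+1,2r+1,\dots$. At a refresh in round $t_0$, apply (T2) to the sampled signals so far and to
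\[
G(h)=\sum_{s<t_0}g_s(h(x_s)),
\]
and run the learner on each listed pattern. Until the next refresh, $\cU_t$ does not change, so the weights and actions of the listed patterns need no further calls. In each round, draw $u$ from $p_t$ conditioned on the current list and play $u[t]$, or play any action if the list is empty.

The arguments of (T2) are independent of the seed, because the opponent is oblivious. The expected number of refreshes is at most $3T/r$. The expected number of calls is therefore at most $3(M+1)AT/r$.

Suppose the event of Lemma~\ref{lem:sample} holds. In any round $t$ served by the refresh at $t_0$, each rule $h$ and its pattern $u$ satisfy $|G_{t-1}(u)-G(h)|\le2\Delta+r$. Hence every leading pattern belongs to a rule within $w$ of the maximum of $G-\tau$. By (T2), the list in round $t$ contains all leading patterns with probability at least $1-1/T$. Summing Lemma~\ref{lem:potential} as before, and allowing for the failure of Lemma~\ref{lem:sample}, we get
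\[
\E[\cR_T]\le B+w_0+2\Delta+6\le m^{O(M)}\big(\sqrt T+r\big).
\]
Choose $r=\lceil3(M+1)AT/Q\rceil$. If this exceeds $T$, make no calls and use the bound $\cR_T\le2T\le6(M+1)AT/Q$. This proves Theorem~\ref{thm:main}(b). \qed

\section{Conclusion}

Whenever regret of order $\sqrt T$ is attainable against a class of rules, it is attainable up to logarithmic factors with polylogarithmically many best responses per round. Against an oblivious opponent, about one best response every $\sqrt T$ rounds is enough. Two questions remain open. We do not know whether regret $2^{O(d)}\sqrt{T\log T}$ is possible with polynomially many calls, and we have not determined the trade-off against adaptive opponents for budgets well below $T$.

\begin{thebibliography}{99}
\bibitem[Alon et~al.(2021)]{Alon} N.~Alon, O.~Ben-Eliezer, Y.~Dagan, S.~Moran, M.~Naor and E.~Yogev. Adversarial laws of large numbers and optimal regret in online classification. \emph{STOC}, 2021.
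\bibitem[Angluin(1988)]{Angluin} D.~Angluin. Queries and concept learning. \emph{Machine Learning}, 2, 1988.
\bibitem[Assos et~al.(2023)]{Assos} A.~Assos, I.~Attias, Y.~Dagan, C.~Daskalakis and M.~Fishelson. Online learning and solving infinite games with an ERM oracle. \emph{COLT}, 2023.
\bibitem[Attias et~al.(2025)]{AHR25} I.~Attias, S.~Hanneke and A.~Ramaswami. Tradeoffs between mistakes and ERM oracle calls in online and transductive online learning. arXiv:2506.00135, 2025.
\bibitem[Attias et~al.(2026)]{AHR26} I.~Attias, S.~Hanneke and A.~Ramaswami. Regret-oracle complexity tradeoffs in agnostic online learning. arXiv:2605.07155, 2026.
\bibitem[Ben-David et~al.(2009)]{BPS} S.~Ben-David, D.~P\'al and S.~Shalev-Shwartz. Agnostic online learning. \emph{COLT}, 2009.
\bibitem[Buzaglo and Hazan(2026)]{BH} G.~Buzaglo and E.~Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760, 2026.
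\bibitem[Hannan(1957)]{Hannan} J.~Hannan. Approximation to Bayes risk in repeated play. \emph{Contributions to the Theory of Games}, 3, 1957.
\bibitem[Hart et~al.(1968)]{HNR} P.~Hart, N.~Nilsson and B.~Raphael. A formal basis for the heuristic determination of minimum cost paths. \emph{IEEE Transactions on Systems Science and Cybernetics}, 4, 1968.
\bibitem[Hazan and Koren(2016)]{HK} E.~Hazan and T.~Koren. The computational power of optimization in online learning. \emph{STOC}, 2016.
\bibitem[Kalai and Vempala(2005)]{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 71, 2005.
\bibitem[Kozachinskiy and Steifer(2024)]{KS} A.~Kozachinskiy and T.~Steifer. Simple online learning with consistent oracle. \emph{COLT}, 2024.
\bibitem[Li and Tewari(2016)]{LT} Z.~Li and A.~Tewari. Sampled fictitious play is Hannan consistent. arXiv:1610.01687, 2016.
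\bibitem[Littlestone(1988)]{Littlestone} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 2, 1988.
\bibitem[Maddison et~al.(2014)]{MTM} C.~Maddison, D.~Tarlow and T.~Minka. A* sampling. \emph{NIPS}, 2014.
\bibitem[Mulmuley et~al.(1987)]{MVV} K.~Mulmuley, U.~Vazirani and V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7, 1987.
\bibitem[Syrgkanis et~al.(2016)]{SKS} V.~Syrgkanis, A.~Krishnamurthy and R.~Schapire. Efficient algorithms for adversarial contextual learning. \emph{ICML}, 2016.
\bibitem[Valiant and Vazirani(1986)]{VV} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.
\bibitem[Voitovych et~al.(2026)]{VBRS} S.~Voitovych, A.~Block, A.~Rakhlin and A.~Shetty. Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499, 2026.
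\end{thebibliography}

\begin{appendices}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:learner}]
We follow the recursive voting idea of \citet{KS}. The routine $\textsc{Vote}(k)$ returns a finitely supported probability measure on $\cH$. $\textsc{Vote}(0)$ asks the oracle for a rule that agrees with all mistakes so far, and returns the point mass at that rule. $\textsc{Vote}(k+1)$ does the following for $i=1,\dots,16$. It obtains $\mu_i$ from $\textsc{Vote}(k)$, predicts by plurality vote under $\mu_i$ until the next mistake $(z_i,b_i)$, and lets $\nu_i$ be $\mu_i$ conditioned on $h(z_i)\ne b_i$. It then returns the average of the $\nu_i$. The correct action lost the vote, so it had mass at most $1/2$. Hence $\nu_i\le2\mu_i$.

We claim that the output $\mu$ of $\textsc{Vote}(k)$ satisfies $\mu(\mathcal A)\le4^{-k}16^{\dim\mathcal A}$ for every nonempty $\mathcal A\subseteq\cH$. This is clear for $k=0$. For the inductive step, let $\mathcal A_i=\mathcal A\cap\operatorname{supp}\nu_i$. If $i<i'$, the rules of $\mathcal A_i$ have $h(z_i)\ne b_i$, while those of $\mathcal A_{i'}$ were obtained later and have $h(z_i)=b_i$. So at most one $\mathcal A_i$ has the same dimension as $\mathcal A$. The output of $\textsc{Vote}(k+1)$ therefore gives $\mathcal A$ mass at most
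\[
\frac2{16}\,4^{-k}16^{\dim\mathcal A}\Big(1+\frac{15}{16}\Big)\le4^{-k-1}16^{\dim\mathcal A}.
\]

Taking $\mathcal A=\cH$ shows that $\textsc{Vote}(2d+1)$ never returns on a mistake list. This routine is our learner. It would return after $\sum_{i=1}^{2d+1}16^i<M$ mistakes, and a mistake occurs between any two of its oracle calls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
The first two claims follow from $0\le\pi\le B+\eta\kappa$. Suppose $t\in S$. A pattern $u\in\cU_{t-1}$ has at most one extension on which the learner is right, and by (T1) its penalty is at least $\pi(u)$. The other extensions, at most $N$ of them, have penalty at least $\pi(u)+\eta\log(NT+1)$. Hence
\[
\sum_{u\in\cU_t}\exp\Big(\frac{G_{t-1}(u)-\pi(u)}\eta\Big)\le\Big(1+\frac1T\Big)\exp(\Phi_{t-1}/\eta),
\]
and this holds trivially when $t\notin S$. Hoeffding's lemma gives
\[
\eta\log\sum_up_t(u)\exp\big(g_t(u[t])/\eta\big)\le\sum_up_t(u)g_t(u[t])+\frac1{2\eta},
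\]
and the two displays yield the bound on $\Phi_t-\Phi_{t-1}$. Finally, a pattern that is not leading has at most $\exp(-(w_0-\eta\kappa)/\eta)=\Gamma^{-2}$ times the weight of a maximizer of $G_{t-1}-\tau$. There are at most $\Gamma$ patterns, and $\Gamma\ge T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
If $x\le1$, the left side is at most $P(Y\le2)\le b^{2-J}$. If $1<x<\infty$, let $y=\lceil x\rceil-1\ge1$. Then $P(Y\le x+1)\le P(Y\le y+2)\le b^2P(Y\le y)=b^2P(Y<x)$. The case $x=\infty$ is trivial.
\end{proof}

\section{Counterexamples Showing Optimality}\label{app:lower}

In this section $N=2$, the rules are indexed by integers, and the oracle returns the maximizer of least index. A budget is a bound on the expected total number of calls that holds for all classes of the stated dimension and all opponents of the stated kind.

We use one fact about dimension. If $\dim\cH\ge j+l$, then some $2^l$ rules all play action $2$ on the same $j$ distinct signals. To see this, pass $j$ times to the part of the class that plays $2$ at a splitting signal, and note that a class of dimension $l$ has at least $2^l$ members.

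The first construction adapts that of \citet{AHR26} to oblivious opponents.

\begin{theorem}\label{thm:oblivious}
Let $1\le Q\le T/4$ be an integer. Every procedure with budget $Q$ has expected regret at least $T/(32Q)$ for some class of dimension at most $1$ and some oblivious opponent.
\end{theorem}

\begin{proof}
Use $4Q$ phases of $r=\lfloor T/(4Q)\rfloor$ rounds each, with zero payoffs in any remaining rounds. Let $x_t=t$, and let $y_t,\xi_t$ be independent fair signs. Put $g_t(1)=0$ and $g_t(2)=y_t$. Rule $h_0$ always plays $1$. Rule $h_i$ plays $2$ exactly in the rounds of phase $i$ with $\xi_t=1$. No two rules play $2$ on the same signal, so the dimension is at most $1$.

Call this world $0$. World $i$ is obtained by replacing $\xi_t$ with $y_t$ during phase $i$. The oracle never returns $h_i$ before phase $i$. So, until her first call in phase $i$, the player sees the same things in worlds $0$ and $i$. The probability $q_i$ of such a call is therefore the same in both. In world $0$ we have $\sum_iq_i\le Q$, so $q_i\le1/4$ for some $i$.

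In that world $i$, the sign $y_t$ is independent of what the player has seen, unless $t$ is in phase $i$ and she has made a call in that phase. Her expected payoff is thus at most $r/4$, while $h_i$ earns $r/2$ in expectation. The expected regret is at least $r/4\ge T/(32Q)$, and some realization of the signs attains this bound.
\end{proof}

\begin{theorem}\label{thm:adaptive}
There is an absolute constant $c>0$ with the following property. Let $k\ge7$, let $T$ be large, put $p=T^{-3/k}$, and let $Q$ be an integer with $1/p\le Q\le cpT$. Every procedure with budget $Q$ has expected regret at least $cT\sqrt{p/Q}$ for some class of dimension at most $2k$ and some adaptive opponent.
\end{theorem}

\begin{proof}
Take $n=8Q\le T$ rules and signals $x_t=t$. Rule $i$ plays $2$ in round $t$ if $\xi_{t,i}=1$, where the $\xi_{t,i}$ are independent Bernoulli$(p)$ bits. The matrix $\xi$ has a $k\times k$ submatrix of ones with probability at most $(nT)^kp^{k^2}\le T^{-k}$. Otherwise the dimension is less than $2k$.

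Call a round \emph{open} if at most $n/2$ calls were made before it. Each round is open with probability at least $3/4-T^{-k}\ge1/2$. Payoffs are zero in the other rounds. In an open round, let $I$ be the set of rules not yet returned, so that $|I|\ge n/2$. Let $W=\sum_{i\in I}\xi_{t,i}$, let $W'$ be an independent $\mathrm{Bin}(|I|,p)$ variable, and put
\[
g_t(1)=0,\qquad g_t(2)=y_t=\sign(W-W').
\]
Condition on the past, including all earlier bits. The bits of round $t$ are independent of it. The variance of $W$ lies in $[pn/4,pn]$ and exceeds $1$. Standard binomial estimates give $\E|W-W'|\ge c_1\sqrt{pn}$ and $\max_jP(W'=j)\le c_2/\sqrt{pn}$, for absolute constants $c_1,c_2>0$.

\emph{Payoff of the rules.} The sign $y_t$ has mean zero and is independent of the bits outside $I$. So in an open round,
\[
\E\Big[y_t\sum_i\xi_{t,i}\Big]=\E[y_tW]=\tfrac12\E|W-W'| .
\]
Over the whole game, the average rule earns at least $\frac{c_1}4T\sqrt{p/n}$ in expectation.

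\emph{Payoff of the player.} Suppose that, when about to make call number $n/2+1$, she stops calling and plays $1$ from then on. This changes her payoff by at most $1$. A call in round $t$ maximizes $\alpha_i+\gamma\xi_{t,i}$, where $\alpha_i$ depends only on the query and on earlier bits. Order the rules by decreasing $\alpha_i$, breaking ties by index. Inspect their current bits in this order until both values have appeared or no rule is left. This determines the answer and its current bit. It inspects at most $1/p+1/(1-p)\le2/p$ new bits in expectation.

Let $q_t$ be the number of calls in round $t$. Obtain $\tilde W$ from $W$ by resampling the inspected bits. Then $\tilde W$ has law $\mathrm{Bin}(|I|,p)$ and is independent of her action. By Wald's identity, $\E|W-\tilde W|\le2p\cdot(2/p)\,\E q_t=4\,\E q_t$. She would earn zero in expectation if $\tilde W$ replaced $W$. Her expected payoff in the round is therefore at most
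\[
\E\big|\sign(W-W')-\sign(\tilde W-W')\big|\le\frac{2c_2}{\sqrt{pn}}\,\E|W-\tilde W|\le\frac{8c_2}{\sqrt{pn}}\,\E q_t .
\]
In total she earns at most $4c_2\sqrt{n/p}+1$.

Since $n\le8cpT$, for small $c$ and large $T$ this is less than half of the payoff of the average rule. Classes of dimension above $2k$ contribute at most $2T^{1-k}$ to the expected regret, so some class of dimension at most $2k$ attains the stated bound.
\end{proof}

\begin{theorem}\label{thm:proper}
Suppose a procedure chooses, before seeing $x_t$, one of the rules returned by the oracle, and then plays that rule's action. Whatever its number of calls, it has expected regret at least $T^{1-1/d}/d$ for some class of dimension at most $d$ and some oblivious opponent.
\end{theorem}

\begin{proof}
Let $b=\lfloor T^{1/d}\rfloor+1$. The signals are the integer intervals $[qb^i,(q+1)b^i)$ with $q\ge0$ and $0\le i<d$. For $0\le n\le T$, rule $h_n$ plays $2$ exactly on the $d$ intervals that contain $n$, so the dimension is at most $d$. Let $g_t(1)=1$ and $g_t(2)=0$.

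The base-$b$ expansion of $t$ partitions $\{0,\dots,t-1\}$ into at most $(b-1)d$ signals. Choose $x_t$ uniformly among them, independently over time. The rules $h_{t-1},\dots,h_T$ agree on all earlier signals, so before round $t$ the oracle has returned only rules $h_n$ with $n\le t-1$. Each of these plays $2$ on $x_t$ with probability at least $1/((b-1)d)\ge T^{-1/d}/d$. The rule $h_T$ always plays $1$.
\end{proof}

\section{Singly Exponential Dependence on the Dimension}\label{app:single}

Let $\vc\in[1,d]$ be a known upper bound on the VC dimension of the sets $\{(x,h(x)):x\in X\}$, $h\in\cH$. The choice $\vc=d$ is always valid. By Sauer's lemma, there are at most $\Pi=(NT+1)^{\vc}$ patterns on at most $T$ signals.

\begin{theorem}\label{thm:single}
There is a procedure that, against any adaptive opponent, makes $2^{O(d)}(NT)^2$ calls per round in expectation and satisfies, with probability at least $1-\delta$,
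\[
\max_{t\le T}\cR_t\le2^{O(d\,\vc)}\sqrt{T\log NT}+\sqrt{2T\log(1/\delta)} .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reduction}, it suffices to construct a toll scheme with range $2^{O(d\,\vc)}w$ and cost $2^{O(d)}(NT)^2$. The charges of Step 2 shrink at each of $M$ stages. Here they shrink only at rare, randomly marked stages.

\emph{The tree.} After a prefix of a pattern, the \emph{default} action is the learner's prediction, provided some rule continues the prefix with it. Otherwise it is the least action with which some rule does. A \emph{turn} of a pattern $u$ is a pair $(s,u_s)$ in which $u_s$ is not the default. Every turn is a mistake of the learner, so a pattern has fewer than $M$ turns, and they determine it. The parent of a pattern is the pattern whose list of turns omits the last one. This makes the patterns a tree of depth less than $M$. The subtree of $u$ consists of the patterns that agree with $u$ up to and including its last turn.

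\emph{The tolls.} Put
\[
L=2\vc,\quad J=2L^2,\quad b=\Pi^{1/J},\quad K=M\Pi^{1/L},\quad \beta_\ell=w(MJ)^{L-1-\ell}.
\]
Independently for each nonempty list $v$ of pairs in $[T]\times[N]$, the seed marks $v$ with probability $1/K$ and draws a weight $Y_v$ as in Lemma~\ref{lem:ties}. These are sampled only when needed. The \emph{level} $\ell$ of a node is its number of marked strict ancestors. A node $v$ other than the root is charged $\beta_\ell Y_v$ if $\ell<L$, and nothing otherwise. Let $\tau(u)$ be the sum of the charges on the path from the root to $u$. Appending a signal can only extend this path, so (T1) holds. The range is at most $(MJ)^Lw=2^{O(d\,\vc)}w$.

\emph{The search.} Let $G(u)$ be the maximum of $G$ over the rules with pattern $u$, and let $V(u)$ be the maximum of $G$ over the subtree of $u$. Each takes one call. The priority $\phi(u)=V(u)-\tau(u)$ does not increase along edges. Call $u$ \emph{live} if $\phi(u)\ge\max(G-\tau)-w$. Every pattern required by (T2) is live.

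We use best-first search \citep{HNR}, which was combined with random perturbations by \citet{MTM}. Expand nodes in order of decreasing priority, and stop when the top priority is more than $w$ below the best value of $G-\tau$ seen so far. This expands exactly the live nodes, and we output them. Finding the pattern of a node, its children and their priorities takes at most $NT+M+1$ calls.

\emph{The number of live nodes.} Call a strict descendant $u$ of $\rho$ \emph{$\rho$-live} if $\phi(u)$ is at least the maximum of $G-\tau$ over the subtree of $\rho$, minus $w$. This depends only on the seed strictly below $\rho$ and on the level $\ell$ of the children of $\rho$. Let $a_\ell(\rho)$ be the expected number of $\rho$-live nodes, let $|\rho|$ be the number of strict descendants of $\rho$, and put $\theta=2b^2$. We claim that, for $0\le\ell\le L$,
\begin{equation}\label{eq:live}
a_\ell(\rho)\le K\sum_{i=1}^{L-\ell}\theta^i+(M/K)^{L-\ell}\,|\rho| .
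\end{equation}
This is trivial for $\ell=L$, so let $\ell<L$. Call a strict descendant $u$ of $\rho$ \emph{exposed} if no node strictly between them is marked. Call an exposed $u$ a \emph{contender} if $\phi(u)\ge\phi(v)-\beta_\ell$ for every marked exposed node $v$ outside the subtree of $u$.

Along any path, the charges strictly below a marked exposed node $v$ sum to at most $\beta_\ell-w$. So some node below or equal to $v$ has $G-\tau\ge\phi(v)-\beta_\ell+w$. It follows that every exposed $\rho$-live node is a contender.

No marked exposed node is an ancestor of another. Given the marks, the weight $Y_u$ of such a node therefore affects only its own priority among them. By Lemma~\ref{lem:ties}, it is a contender with probability at most $b^2$ times the probability that it has the strictly largest priority among them, plus $b^{2-J}$. The expected number of marked contenders is thus at most $b^2+\Pi b^{2-J}=\theta$. Whether $u$ is a contender is independent of its own mark and of the seed strictly below it. Hence the expected number of all contenders is at most $K\theta$.

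A $\rho$-live node that is not exposed lies below a marked exposed node $v$. Then $v$ is $\rho$-live, hence a contender, and the node is $v$-live. By the independence just noted,
\[
a_\ell(\rho)\le K\theta+\sum_vP(v\text{ is a marked contender})\,a_{\ell+1}(v),
\]
where $v$ ranges over the strict descendants of $\rho$. These probabilities sum to at most $\theta$, each is at most $1/K$, and $\sum_v|v|\le M|\rho|$. Induction now gives \eqref{eq:live}.

At the root, $(M/K)^L\Pi=1$. The expected number of live nodes is therefore at most
\[
2+2K\theta^L=2+2^{L+1}M\Pi^{2/L}=2^{O(d)}NT,
\]
and the cost of the scheme is $2^{O(d)}(NT)^2$.
\end{proof}

\end{appendices}
\end{document}
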